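# Endogenous versus Exogenous Crashes in the Cross-Section of Stocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansen and Sornette call a crash endogenous when the index shows log-periodic power law signatures (LPPS) beforehand, and exogenous otherwise. We show that, in the rational bubble model behind this rule, every classification based on one index has an explicit error floor. No such classification can tell the burst of a bubble from an outside shock that arrives during the bubble. We then remove both limits. The losses of individual stocks during the crash define a portfolio whose earlier returns trace the crash hazard rate. The resulting test has an exact level under heavy tails and volatility clustering, given sign symmetry. In a Gaussian factor market with unknown covariance, consistent classification is possible if and only if $N\gamma^2\to\infty$, where $N$ is the number of stocks and $\gamma^2$ the sum of the squared daily hazards. Our test achieves this for any ratio of stocks to days. With equal residual variances it attains the best possible limiting power, including the constant. For a bubble of $n$ days and $n\ll N\ll n^2$, classification after the crash is almost error-free, although an outside observer cannot detect the bubble beforehand.

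## 1. Introduction

After a large market drop, one wants to know whether the market fell under its own weight or was struck from outside. The answer decides whether risk should be monitored in prices or in the news. It is also hard to check, since both a preceding rally and a piece of bad news can usually be found.

Johansen and Sornette (2002) made the question systematic. They selected 49 drawdown outliers and searched the preceding prices for LPPS. They classified 25 as endogenous, 22 as exogenous and 2 as belonging to an anti-bubble. Song, Shu and Zhu (2021) refined the rule by thresholding the fraction of windows with an acceptable fit. For intraday jumps, Marcaccioli et al. (2022) and Aubrun et al. (2024) use the time asymmetry of volatility, the latter also for simultaneous jumps of many stocks. The statistical weakness of log-periodic fits has been stressed by Feigenbaum (2001) and Brée et al. (2013). To our knowledge, none of these classifications has proved error probabilities, and the best achievable accuracy has not been determined.

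Our starting point is that a rational bubble predicts more than a rising index. Each stock must rise in proportion to what it stands to lose, and the crash reveals those losses. The present work goes beyond the earlier classifications in three respects:

- We give a test with a finite-sample bound on false endogenous labels (Theorem 1).
- We prove an error floor for all rules based on one index (Theorem 2). Our test passes below it, and also recognizes shocks that strike during a bubble (Theorem 3).
- We prove a matching bound for all rules that use the whole cross-section (Theorem 4).

Several ingredients are borrowed. The model is that of Johansen, Ledoit and Sornette (2000), and Fry (2014) studied multivariate versions. Diversifying away everything but one priced risk is the idea of Ross (1976). Portfolios that mimic jump risk are used by Aït-Sahalia, Jacod and Xiu (2025) and He (2026) to estimate premia from many jumps. Hanke et al. (2020) build event portfolios using betting odds. Here there is one event, no observed probability and an unknown covariance. Exact tests with data-dependent weights go back to Läuter (1996). Our hedge adapts the randomized range finder of Halko et al. (2011), and the lower bound uses the Gaussian prior method (Ingster and Suslina, 2003).

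Section 2 sets out the model and Section 3 the test. Sections 4 and 5 treat the index and the cross-section. Section 6 concludes, and the appendices contain the longer proofs. The paper is theoretical and analyzes no data.

## 2. Exogenous and Endogenous Crashes with Many Assets

October 1929 is the standard example of a bursting bubble, and May 1940 of a shock to a market without one. March 2020 illustrates a third possibility, an outside event that follows a strong rally. Song et al. (2021) label it endogenous for seven of ten indices. A classification should be able to separate all three situations.

Let $r_t\in\mathbb R^N$ be the returns of $N$ stocks on day $t$. A crash that has not yet occurred starts on day $t$ with a deterministic probability $h_t$, independently of the ordinary fluctuations $\varepsilon_t$. It costs stock $i$ a fraction $\kappa_i$ of its value. If expected returns are to keep their normal value $\mu$, then on the $n$ days before the crash

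$$r_t=\mu+h_t\kappa+\varepsilon_t . \tag{1}$$

LPPS correspond to

$$h_t\propto (t_c-t)^{z-1}\,[\,1+A\cos(\omega\ln(t_c-t)-\phi)\,],\qquad 0<z<1,\quad |A|\le 1. \tag{2}$$

The vector of losses over the drawdown is

$$\ell=\kappa'+\sqrt d\,\varepsilon_0 . \tag{3}$$

Here $d>0$ measures the noise during the crash in units of daily variance. For the anticipated crash $\kappa'=\kappa$, neglecting drift during its few days.

We remove $\mu$ in one of three ways.

- **(a)** If $\mu$ is known, take $x_t=r_t-\mu$.
- **(b)** Otherwise take $x_t=\sqrt{t/(t+1)}\,\big(r_{t+1}-t^{-1}\sum_{s\le t}r_s\big)$ for $t<n$. This keeps all information that is unaffected by a shift of $\mu$.
- **(c)** Alternatively take the mirror differences $x_t=(r_{n+1-t}-r_t)/\sqrt2$ for $t\le n/2$, in the spirit of Cox and Stuart (1955).

After renaming the noise, each choice gives $m$ vectors

$$x_t=g_t\kappa+\varepsilon_t,\qquad g=\gamma u,\quad |u|=1, \tag{4}$$

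where $g$ is the same transform of $h$. Thus $\gamma^2=\sum h_t^2$ in (a), and $\gamma^2$ is the centered sum of squares in (b). In (b) and (c), a constant hazard counts as part of the normal return. Let $X$ be the $m\times N$ matrix with rows $x_t^{\top}$.

The three situations are now:

- **endogenous crash:** $g\neq0$ and $\kappa'=\kappa$;
- **shock without a bubble:** $g=0$;
- **shock during a bubble:** $g\ne0$, with $\kappa'$ unrelated to $\kappa$.

We also use $k=\lfloor\sqrt{\min(m,N)}\rfloor$ pairs of quiet days preceding the window. Their return differences, divided by $\sqrt2$, form the columns $v_1,\dots,v_k$ of a matrix $V$. In the *Gaussian model*, the vectors $\varepsilon_0,\dots,\varepsilon_m,v_1,\dots,v_k$ are independent $\mathcal N(0,\Sigma)$, with $\Sigma$ positive definite.

## 3. Methodology for the crash portfolio

### 3.1 Construction

Hold each stock in proportion to its loss $\ell_i$, and compute the pre-crash returns $X\ell$. Regress these on the returns $XV$ of the $k$ portfolios $v_i$, and keep the residual

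$$y=QX\ell,\qquad Q=I-P_{XV}. \tag{5}$$

Throughout, $P_M$ is the orthogonal projection on the columns of $M$. A typical day's return vector is dominated by the common factors, so the $v_i$ hedge those factors without identifying them.

### 3.2 Qualifying an endogenous crash

Fix unit vectors $u^1,\dots,u^J\in\mathbb R^m$, called templates. The natural choice is the transforms of (2) over a grid of parameters, including $A=0$. Fix also amplitudes $a_j>0$ and weights $\pi_j>0$ summing to one. Define

$$T_j(y)=\sqrt m\,\frac{u^j\cdot y}{|y|},\qquad S(T)=\sum_j\pi_j\,e^{a_jT_j-a_j^2/2}.$$

Let $p$ be the fraction of sign vectors $\eta\in\{-1,1\}^m$ for which

$$S\big(T(\eta_1y_1,\dots,\eta_my_m)\big)\ge S\big(T(y)\big),$$

with $p=1$ if $y=0$. The crash is labeled endogenous when $p\le\alpha$.

**Theorem 1.** *Suppose that, given $(\ell,V)$, the law of $X$ is unchanged when any set of its rows changes sign. Then $\mathbb P(p\le\alpha)\le\alpha$ for all $N$, $m$ and $\alpha$.*

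*Proof.* Let $E$ be a diagonal matrix of signs. Replacing $X$ by $EX$ turns $Q$ into $EQE$, hence $y$ into $Ey$. Given the $|y_t|$, the signs of the nonzero $y_t$ are therefore independent and fair. The number $p$ is the upper tail probability of $S$ under this conditional law, evaluated at the observed value. It is thus at most $\alpha$ with probability at most $\alpha$. ∎

The hypothesis holds in the Gaussian model when $g=0$. Under (a) or (c) with $g=0$, it needs only conditional sign symmetry of the original noise, since reversing both days of a pair reverses their difference. This covers symmetric innovations with arbitrary tails, multiplied by volatility matrices that do not depend on their signs, as in symmetric multivariate GARCH.

Because we condition on $\ell$, the event may be selected for the size of its drawdown. The window must not be chosen from the signs of its own returns.

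## 4. Classification from a single index

Consider an index with loss $\kappa_I$ and independent Gaussian daily noise of standard deviation $\sigma_I$. Let $t_0$ be the crash date, and let $\bar h=\mathbb E[h_{t_0}\mid t_0<\infty]$ be the mean hazard on that date. We compare an endogenous crash with a shock having the same date and the same law from that date onward. Write $R$ for the sum of the two error probabilities of a rule, so that guessing gives $R=1$. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Every rule based on the index, even one that knows all parameters, satisfies*

$$R\ \ge\ 2\Phi\Big(-\frac{\kappa_I\sqrt{\bar h}}{2\sigma_I}\Big) \tag{6}$$

*against a shock without a bubble. Against a shock during the bubble, it has $R=1$.*

*Proof.* In the second comparison the two laws of the index coincide.

In the first, given $t_0$, they differ by a Gaussian shift of length $\Delta$, where $\Delta^2=(\kappa_I/\sigma_I)^2\sum_{t<t_0}h_t^2$. By the Neyman–Pearson lemma, the smallest conditional error sum is $2\Phi(-\Delta/2)$. Next,

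$$\mathbb P(t_0<\infty\mid t_0>t)=1-\prod_{s>t}(1-h_s)\le \mathbb P(t_0<\infty).$$

It follows that

$$\mathbb E\Big[\sum_{t<t_0}h_t^2\,\Big|\,t_0<\infty\Big]\le\sum_th_t^2\,\mathbb P(t_0>t)\le\sum_th_t\,\mathbb P(t_0=t)\le\bar h .$$

The function $x\mapsto\Phi(-\sqrt x/2)$ is convex and decreasing, so Jensen's inequality gives (6). ∎

A longer window does not lower this floor. Nor does finer sampling, since $\bar h$ and $\sigma_I^2$ both scale with the time step.

For illustration, take $\sigma_I=0.011$, the Dow Jones value of Johansen and Sornette, and assume $\bar h=0.01$ per day. Then $R>0.25$ for a 25% crash and $R>0.49$ for a 15% crash. Within the model, these bounds apply to the original LPPS rule and to all its refinements on one index.

## 5. Classification from the cross-section

### 5.1 Power of the crash portfolio

We work in the Gaussian model and in an eigenbasis of $\Sigma$, which the test does not need to know. Write $\Sigma=\mathrm{diag}(\Lambda_1,\Lambda_2)$, where $\Lambda_1$ holds the $K$ largest eigenvalues, and split vectors accordingly.

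Let $m,N\to\infty$ at any relative speed, with $K$, $d$, $J$, $a_j$, $\pi_j$ and a constant $C$ fixed. We assume:

- **(A1)** The eigenvalues of $\Lambda_2$ lie in $[1/C,C]$.
- **(A2)** $\kappa_1^\top\Lambda_1^{-1}\kappa_1\le C$ and $|\kappa_2|^2\le CN$, and likewise for $\kappa'$.
- **(A3)** $\gamma\to0$, $\ |u^j_t|\le C/\sqrt m$, $\ u^i\cdot u^j\to\Gamma_{ij}$ and $u^j\cdot u\to c_j$.

Conditions (A1) and (A2) hold for $K$ market-wide factors, residual covariance with bounded spectrum, and bounded losses. The residuals may be correlated.

Condition (A3) holds when the hazard and the templates are fixed continuous functions of $t/n$ that the transform does not annihilate, and the total hazard is of order one. This includes (2) when $t_c$ exceeds $n$ by a fixed fraction of $n$. In that case $\gamma^2\asymp1/n$.

Define

$$D=\gamma\,\frac{\kappa_2\cdot\kappa_2'}{s_0},\qquad s_0^2=\kappa_2'^{\top}\Lambda_2\kappa_2'+d\,\mathrm{tr}\,\Lambda_2^2\asymp N. \tag{7}$$

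Let $Y\sim\mathcal N(0,\Gamma)$ and $F(s)=\mathbb P(S(Y)\ge s)$.

**Theorem 3.** *Assume (A1)–(A3).*

*(i) If $D\to D_0\in\mathbb R$, then $\mathbb P(p\le\alpha)\to\mathbb P\big(F(S(Y+D_0c))\le\alpha\big)$. This limit equals $\alpha$ when $D_0=0$. For a single template it equals $\Phi\big(c_1D_0-\Phi^{-1}(1-\alpha)\big)$.*

*(ii) If $D\to\infty$ and $\max_jc_j>0$, then $p\to0$ in probability. Moreover, with probability tending to one, the largest $T_j$ belongs to a template that maximizes $c_j$.*

The proof is in Appendix A.

For an endogenous crash with $|\kappa_2|^2\asymp N$, we have $D\asymp\gamma\sqrt N$. When this diverges, the crash is detected. The best template then recovers the shape of the hazard to the resolution of the grid, so the presence of log-periodicity can itself be decided. A compact family of shapes is covered by a finite grid on which $\max_j c_j>0$ always holds.

For a shock during a bubble, "unrelated" means $\kappa_2\cdot\kappa_2'=O(\sqrt N)$. This is the order obtained for independent, centered stock-specific losses. Then $D=O(\gamma)\to0$, so the false-label probability tends to $\alpha$ however large $\gamma\sqrt N$ is. Letting $\alpha$ decrease slowly enough gives $R\to0$ against both kinds of shock.

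### 5.2 Optimality

Take $\kappa'=\kappa$, fix $\kappa_1$, and draw $\kappa_2\sim\mathcal N(0,\tau\Lambda_2)$. Thus $\tau>0$ is the variance of the anticipated stock-specific losses in daily units. Put $\Theta=\kappa_1^\top\Lambda_1^{-1}\kappa_1$.

Error probabilities are averaged over $\kappa_2$, so the bounds below also hold for the worst case. A competing rule sees $(X,\ell,V)$ and may know every parameter except $\kappa_2$.

**Theorem 4.** *(i) For all $N$ and $m$, every rule for deciding between $g=0$ and $g=\gamma u$ has*

$$R\ge2\Phi(-D_*/2)-\gamma^2\frac{\tau d}{\tau+d}\sqrt{\frac N8},\qquad D_*^2=\gamma^2\Big[\Theta+\frac{(N-K)\,\tau^2}{\tau+d}\Big]. \tag{8}$$

*(ii) Every rule that does not see $\ell$ has*

$$R\ge 2\Phi(-\gamma\sqrt\Theta/2)-\gamma^2\tau\sqrt{N/8}. \tag{9}$$

*(iii) Let $\Lambda_2=\sigma^2I$, let $\sigma$ and $\tau$ be fixed and $\Theta$ bounded, and let the templates satisfy (A3). Consider the alternatives $g=\gamma_ju^j$ with $\gamma_j^2N\tau^2/(\tau+d)\to a_j^2$. Among all tests of asymptotic level $\alpha$, the test of Section 3 has the largest limiting $\pi$-weighted power.*

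The proof is in Appendix B. By (iii), not knowing $\Sigma$ costs nothing in the limit, even when there are far more stocks than days.

For general $\Lambda_2$, the law of large numbers in (7) gives $D^2\sim\gamma^2N_{\rm eff}\,\tau^2/(\tau+d)$, where

$$N_{\rm eff}=\frac{(\mathrm{tr}\,\Lambda_2)^2}{\mathrm{tr}\,\Lambda_2^2}\ge\frac{N-K}{C^2}.$$

The test then loses at most a constant factor in the number of stocks.

### 5.3 Consequences for the taxonomy

Fix $\tau$ and keep the assumptions of Section 5.1, with $\max_jc_j>0$.

**The threshold.** Consistent classification is possible if and only if $N\gamma^2\to\infty$. Sufficiency is Theorem 3. If $N\gamma^2$ stays bounded along a subsequence, then $D_*$ is bounded and the last term of (8) vanishes, so $R$ stays away from zero. Stock-specific exposure is essential: for $\tau=0$, (8) leaves only the factor information $\gamma^2\Theta$.

**Hindsight.** Let $\gamma^2\asymp1/n$. Classification after the crash is consistent when $N/n\to\infty$. By (9), detection before the crash is asymptotically no better than guessing when $N/n^2\to0$. Both statements hold throughout $n\ll N\ll n^2$. Reliable diagnosis after the fact therefore need not imply any forecasting skill.

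**Orders of magnitude.** The table evaluates the formula $R=2\Phi(-D/2)$ for assumed inputs: $\gamma^2=0.005$, $\tau=d=9$, equal residual variances, and a 25% index loss with $\sigma_I=0.011$. The last two rows are values of the limiting formula, not finite-sample guarantees.

| Information used | $D$ | $R$ |
|---|---|---|
| Index | 1.6 | 0.42 |
| 500 stocks | 3.4 | 0.09 |
| 3000 stocks | 8.2 | $4\times10^{-5}$ |

## 6. Conclusion

In the rational bubble model, an index carries a bounded amount of information about the origin of a crash. The cross-section carries information that grows in proportion to the number of stocks. The crash portfolio extracts it with a controlled level and, for equal residual variances, with optimal power. It also tests something that a precursor in the index cannot: whether the crash that occurred is the one the market had been pricing.

Some limits remain. The power results assume Gaussian noise and constant loadings, and a leverage effect breaks the symmetry needed for the exact level. Volatility carries no precursor in (1), so Theorem 2 does not constrain methods that exploit one in real markets. As with LPPS, "endogenous" here means preceded by a priced hazard, which an anticipated outside threat could also produce. The method needs many assets, so it does not apply to gold or to one exchange rate alone. Reclassifying the historical stock market outliers is left for empirical work.

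## Appendix A: Proof of Theorem 3

Write $V=\Sigma^{1/2}G$, where $G$ is an $N\times k$ standard Gaussian matrix with row blocks $G_1,G_2$. Put $M=\Sigma G$ and $\tilde\kappa=\Sigma^{-1/2}\kappa$. Define $w$ and $s$ by

$$\Sigma^{1/2}w=(I-P_M)\Sigma^{1/2}\ell,\qquad s=|\Sigma^{1/2}w| .$$

Then $\ell-w$ lies in the column space of $V$. The portfolio $w$ is used only in the proof.

**Step 1: the hedge removes little stock-specific signal.** Let $a=(0,a_2)$ be independent of $G$. Since $|Mb|\ge|G_2b|/C$ for every $b$,

$$|P_Ma|=\sup_b\frac{|\Lambda_2a_2\cdot G_2b|}{|Mb|}\le C\,|P_{G_2}\Lambda_2a_2| .$$

The column space of $G_2$ is a uniformly distributed $k$-dimensional subspace. Hence

$$\mathbb E\big[|P_Ma|^2\mid a\big]\le C^4k|a|^2/(N-K). \tag{10}$$

Split $\Sigma^{1/2}\ell=f+q$, with $f=(\Lambda_1^{1/2}\ell_1,0)$ and $q=(0,\Lambda_2^{1/2}\ell_2)$. By (A1) and (A2), $|q|^2$ has mean $s_0^2$ and variance $O(N)$. Applying (10) to $q$ and to $(0,\tilde\kappa_2)$, and using $|\tilde\kappa_1|^2\le C$, gives

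$$|P_Mq|=O_P(\sqrt k),\qquad|P_M\tilde\kappa|=O_P(\sqrt k). \tag{11}$$

**Step 2: the hedge removes the factors.** Set

$$b=G_1^\top(G_1G_1^\top)^{-1}\Lambda_1^{-1/2}\ell_1 .$$

Then $Mb=f+e$, where $e=(0,\Lambda_2G_2b)$. We have $G_1G_1^\top/k\to I_K$ in probability and $|\Lambda_1^{-1/2}\ell_1|=O_P(1)$. Therefore $|b|^2=O_P(1/k)$.

Since $b$ is independent of $G_2$, both $|e|$ and $e\cdot\tilde\kappa$ are $O_P(\sqrt{N/k})$. Also $(I-P_M)Mb=0$, so

$$\Sigma^{1/2}w=q-e-P_M(q-e).$$

Together with (11), this gives $s/s_0\to1$ in probability. It also gives

$$w\cdot\kappa=q\cdot\tilde\kappa-e\cdot\tilde\kappa-P_M(q-e)\cdot P_M\tilde\kappa .$$

The first term equals $\ell_2\cdot\kappa_2=\kappa_2'\cdot\kappa_2+O_P(\sqrt N)$. The last is $O_P(k+\sqrt N)$, and $k\le\sqrt N$. Thus

$$\hat D:=\gamma\,\frac{w\cdot\kappa}{s}=D\,(1+o_P(1))+O_P(\gamma). \tag{12}$$

**Step 3: the regression.** Condition on $(\ell,V)$. Write $X=g\kappa^\top+Z\Sigma^{1/2}$, with $Z$ standard Gaussian. Because $\Sigma^{1/2}w$ is orthogonal to the columns of $M$, the vector $\xi=Z\Sigma^{1/2}w/s$ is standard Gaussian in $\mathbb R^m$ and independent of $XV$. Since $QXV=0$, we have $y=QXw$, that is,

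$$\zeta:=y/s=Q(\hat Du+\xi). \tag{13}$$

The matrix $XV$ has the same column space as

$$H=XV(M^\top M)^{-1/2}=\Xi+g\theta^\top .$$

Here $\Xi$ is an $m\times k$ standard Gaussian matrix, and $|\theta|=|P_M\tilde\kappa|=O_P(\sqrt k)$.

The smallest singular value of $\Xi$ exceeds $\sqrt m-\sqrt k-x$ with probability at least $1-e^{-x^2/2}$ (Davidson and Szarek, 2001). As $k=o(m)$ and $\gamma\to0$, the smallest singular value of $H$ exceeds $\sqrt m/2$ with probability tending to one. On that event, any deterministic unit vector $a$ satisfies

$$|P_Ha|\le 2|H^\top a|/\sqrt m=O_P(\sqrt{k/m}).$$

By independence, $(P_Hu^j)\cdot\xi=o_P(1)$ and $|P_H\xi|=O_P(\sqrt k)$. Equation (13) now yields

$$u^j\cdot\zeta=\hat D\,(c_j+o_P(1))+u^j\cdot\xi+o_P(1),\qquad|\zeta-\xi|\le|\hat D|+O_P(\sqrt k). \tag{14}$$

**Step 4: proof of (i).** By (12) and (14), $|\zeta|/\sqrt m\to1$ in probability, and $T(y)$ converges in law to $Y+D_0c$.

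Given $y$, the sign-randomized vector $T$ is a sum of independent centered terms. Its covariance matrix has entries

$$\frac{m}{|\zeta|^2}\sum_tu^i_tu^j_t\zeta_t^2 .$$

Replacing $\zeta_t^2$ by $\xi_t^2$ changes the sum by at most $C^2m^{-1}|\zeta-\xi|(|\zeta|+|\xi|)=o_P(1)$. The new sum has mean $u^i\cdot u^j$ and variance at most $2C^4/m$. The covariance therefore tends to $\Gamma$ in probability.

Each coordinate of each term is bounded by

$$C\,\big(\max_t|\xi_t|+|\zeta-\xi|\big)/|\zeta|=o_P(1).$$

By Lindeberg's theorem, the randomization law converges weakly, in probability, to $\mathcal N(0,\Gamma)$.

The function $S$ is analytic and nonconstant on the support of $Y$, so $F$ is continuous. The conditional tail functions of $S$ then converge uniformly to $F$, in probability. Hence $p$ converges in law to $F(S(Y+D_0c))$.

Finally, the limiting Gram matrix of $(u^1,\dots,u^J,u)$ is positive semidefinite, so $c$ lies in the range of $\Gamma$. The law of $Y+D_0c$ is thus absolutely continuous with respect to that of $Y$. Since $F(S(Y))$ is uniform, the limit of $p$ has no atom at $\alpha$. This proves (i).

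**Step 5: proof of (ii).** By (12) and (14), $u^j\cdot\zeta/D\to c_j$ in probability for each $j$. The $T_j$ are these numbers times a common positive factor, which proves the claim about the best template.

By (13), $|\zeta|=O_P(D+\sqrt m)$. So $T_j\to\infty$ in probability whenever $c_j>0$, and hence $S(T(y))\to\infty$.

Under random signs, the inequality $\cosh x\le e^{x^2/2}$ and (A3) bound the mean of $e^{a_jT_j}$ by $e^{a_j^2C^2/2}$. Markov's inequality gives $p\le\text{const}/S(T(y))$, which tends to zero. ∎

## Appendix B: Proof of Theorem 4

The rule may know $\Sigma$, so we change coordinates to make $\Sigma=I$. The matrix $V$ is then irrelevant. The law of $\ell$ is the same under both hypotheses. Given $\ell$, the vector $\kappa$ is Gaussian with mean and covariance

$$\rho=\Big(\kappa_1,\frac{\tau}{\tau+d}\,\ell_2\Big),\qquad\mathrm{diag}(0,\nu I),\qquad\text{where }\nu=\frac{\tau d}{\tau+d}.$$

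In particular, $|\rho|^2=\Theta+\frac{\tau^2}{\tau+d}\chi^2_{N-K}$.

**(i)** Given $\ell$, compare the alternative $X=g\kappa^\top+Z$ with the simpler law $X=g\rho^\top+Z$. They differ only in the last $N-K$ coordinates of $X^\top u$, which have variance $1+x$ instead of $1$, where $x=\gamma^2\nu$. The Kullback–Leibler divergence is

$$\tfrac12(N-K)\big(x-\ln(1+x)\big)\le Nx^2/4 .$$

By Pinsker's inequality, the total variation distance is at most $\gamma^2\nu\sqrt{N/8}$.

The simpler law is a Gaussian shift of the null of length $\gamma|\rho|$. Its smallest conditional error sum is $2\Phi(-\gamma|\rho|/2)$. Since $\mathbb E\,\gamma^2|\rho|^2=D_*^2$, Jensen's inequality gives (8).

**(ii)** Without $\ell$, the same argument applies with $\rho=(\kappa_1,0)$ and $\nu=\tau$.

**(iii)** Here $\gamma_j^2=O(1/N)$, so the total variation bound above tends to zero. Also $\gamma_j|\rho|\to a_j$ in probability. Up to a vanishing total variation error, alternative $j$ is therefore

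$$X=a_ju^j\rho^\top/|\rho|+Z .$$

Put $Y_{N,j}=u^j\cdot X\rho/|\rho|$. Under the null, $Y_N$ is centered Gaussian with covariance tending to $\Gamma$. The likelihood ratio of the $\pi$-mixture of these alternatives is $S(Y_N)$.

Choose $s_\alpha$ with $F(s_\alpha)=\alpha$. Any test $\varphi$ with values in $[0,1]$ satisfies $\varphi S\le s_\alpha\varphi+(S-s_\alpha)_+$. The variables $S(Y_N)$ are bounded in $L^2$. If $\varphi$ has asymptotic level $\alpha$, the upper limit of its weighted power is therefore at most

$$s_\alpha\alpha+\mathbb E\,(S(Y)-s_\alpha)_+=\mathbb E\big[S(Y);\,S(Y)>s_\alpha\big]=\sum_j\pi_j\,\mathbb P\big(S(Y+a_j\Gamma_{\cdot j})>s_\alpha\big). \tag{15}$$

Now return to the original coordinates. Realizing the entries of $\kappa_2$ from one independent sequence gives $|\kappa_2|^2/(N\sigma^2)\to\tau$ almost surely. Under alternative $j$, (7) then gives $D\to a_j$, and $c=\Gamma_{\cdot j}$. By Theorem 3(i) and dominated convergence, the weighted power of our test tends to (15). ∎

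## References

- Aït-Sahalia, Y., J. Jacod and D. Xiu (2025), Continuous-time Fama–MacBeth regressions, *Review of Financial Studies*.
- Aubrun, C., R. Morel, M. Benzaquen and J.-P. Bouchaud (2024), Riding wavelets: a method to discover new classes of price jumps, arXiv:2404.16467.
- Brée, D., D. Challet and P. Peirano (2013), Prediction accuracy and sloppiness of log-periodic functions, *Quantitative Finance* 13, 275.
- Cox, D. R. and A. Stuart (1955), Some quick sign tests for trend in location and dispersion, *Biometrika* 42, 80.
- Davidson, K. and S. Szarek (2001), Local operator theory, random matrices and Banach spaces, *Handbook of the Geometry of Banach Spaces* I, 317.
- Feigenbaum, J. (2001), A statistical analysis of log-periodic precursors to financial crashes, *Quantitative Finance* 1, 346.
- Fry, J. (2014), Multivariate bubbles and antibubbles, *European Physical Journal B* 87, 174.
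- Halko, N., P.-G. Martinsson and J. Tropp (2011), Finding structure with randomness, *SIAM Review* 53, 217.
- Hanke, M., S. Stöckl and A. Weissensteiner (2020), Political event portfolios, *Journal of Banking and Finance* 118.
- He, S. (2026), Interpretable systematic risk around the clock, arXiv:2604.13458.
- Ingster, Yu. and I. Suslina (2003), *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer.
- Johansen, A., O. Ledoit and D. Sornette (2000), Crashes as critical points, *International Journal of Theoretical and Applied Finance* 3, 219.
- Johansen, A. and D. Sornette (2002), Endogenous versus exogenous crashes in financial markets, arXiv:cond-mat/0210509.
- Läuter, J. (1996), Exact t and F tests for analyzing studies with multiple endpoints, *Biometrics* 52, 964.
- Marcaccioli, R., J.-P. Bouchaud and M. Benzaquen (2022), Exogenous and endogenous price jumps belong to different dynamical classes, *Journal of Statistical Mechanics*, arXiv:2106.07040.
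- Ross, S. (1976), The arbitrage theory of capital asset pricing, *Journal of Economic Theory* 13, 341.
- Song, R., M. Shu and W. Zhu (2021), The 2020 global stock market crash: endogenous or exogenous?, arXiv:2101.00327.
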